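\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\nv}{\nabla^{\mathrm v}}
\newcommand{\nh}{\nabla^{\mathrm h}}
\newcommand{\dd}{\,\mathrm d}

\title[Momentum ray transforms on non-trapping manifolds]
{Momentum ray transforms on non-trapping manifolds:\\
uniqueness and the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_m^kf$ be the $k$th moment of a rank $m$ symmetric tensor field $f$ along the geodesics of a smooth compact non-trapping manifold with strictly convex boundary. We prove that finitely many moments determine $f$, in every dimension and with arbitrary conjugate points. Their number is bounded explicitly in terms of $m$, the curvature and the length of geodesics. If nonzero Jacobi fields have at most $\nu$ zeros, then $(m+1)\nu$ moments give an inversion formula modulo a smoothing operator. On surfaces this number is exact: with fewer moments, every Sobolev stability estimate fails.
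\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n\ge2$. For a symmetric $m$-tensor field $f$ and a unit speed geodesic $\gamma:[0,\tau]\to M$ joining boundary points, put
\begin{equation}\label{1.1}
I_m^kf(\gamma)=\int_0^\tau t^k\langle f(\gamma(t)),\dot\gamma(t)^m\rangle\dd t\qquad(k=0,1,2,\dots).
\end{equation}
The geodesic ray transform $I_m^0$ annihilates potential fields, that is, symmetrized derivatives of fields vanishing on the boundary. It is called s-injective if it annihilates nothing else. The momentum ray transforms \eqref{1.1} are meant to recover the whole field.

In Euclidean space the moments of orders $0,\dots,m$ determine $f$ \cite[Section 2.17]{Sh}. Stability was proved in \cite{KMSS}. Jathar, Kar, Krishnan and Sharafutdinov \cite{JKKS}, whose paper is our starting point, found an explicit inversion formula in terms of the normal operators. Abhishek and Mishra \cite{AM} proved uniqueness on real analytic simple manifolds.

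The same $m+1$ moments suffice whenever the ray transform is s-injective in all ranks up to $m$. This is known for simple manifolds of nonpositive curvature \cite{PS}, for simple surfaces \cite{PSU13}, and for low ranks under a convex foliation condition when $n\ge3$ \cite{UV,SUV}. The recent preprint \cite{TT} proves it for all simple manifolds and for non-trapping surfaces with strictly convex boundary; see also \cite{LG}. In dimensions $n\ge3$ these results do not cover general non-trapping manifolds, which may have conjugate points and need not have a convex foliation \cite{Lam}. Conjugate points also affect stability: on a surface they destroy every Sobolev estimate for $I_0^0$ \cite{MSU}.

We ask whether finitely many further moments remove these geometric restrictions, and how many are needed. Let $M$ be non-trapping with strictly convex boundary. Suppose that its geodesics have length at most $\ell$ and its sectional curvatures lie in $[-a^2,a^2]$. We prove that the moments of orders $0,\dots,r$ determine $f$, with Lipschitz stability, for an explicit $r$ satisfying
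$$
r\le C_m(1+a\ell)\log(2+a\ell).
$$
The constant $C_m$ depends only on the rank. In particular, $r$ does not depend on the dimension or on derivatives of the curvature. If nonzero Jacobi fields have at most $\nu$ zeros, we obtain stability modulo a finite-dimensional kernel as soon as
$$
r+1\ge(m+1)\nu .
$$
For surfaces, with the least such $\nu$, this condition is also necessary. It follows that the growth of the first bound in $a\ell$ is optimal for stable recovery, up to the logarithm.

The uniqueness proof uses the Pestov identity \cite{PS} and its truncation in spherical harmonics, as in \cite{GK,PSU15}. The new step is an inequality of Markov type for an iterated primitive of $f$ along the geodesic flow. It does not require positivity of the index form. The stability results rest on the microlocal analysis of \cite{FSU,SU,MSU}. The closest earlier result of this kind is due to Holman, Monard and Stefanov \cite{HMS}: for scalar functions on a surface, a positive attenuation separates singularities at two conjugate points, but not at three.

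\section{Basic definitions}

\subsection{Non-trapping manifolds}
From now on $(M,g)$ is smooth, compact and connected, $\partial M$ is strictly convex, and every geodesic reaches $\partial M$ in finite time. We call such a manifold \emph{non-trapping}. Its interior is $M^\circ$, its unit sphere bundle is $SM$, and $\varphi_t$ is the geodesic flow, with generator $X$.

Let $\Gamma\subset\partial SM$ be the set of vectors pointing strictly inward. Each $z\in\Gamma$ defines a maximal geodesic $\gamma_z:[0,\tau(z)]\to M$. The map $(z,t)\mapsto\varphi_tz$, $0<t<\tau(z)$, is a diffeomorphism onto $SM^\circ$. In these coordinates $X=\partial_t$. By Santal\'o's formula, the Liouville measure is $\mathrm dt\dd\mu(z)$ for a smooth positive measure $\mu$ on $\Gamma$.

We put $\ell=\sup\tau<\infty$ and fix $a\ge0$ such that all sectional curvatures lie in $[-a^2,a^2]$.

\subsection{Tensor fields and ray transforms}
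We identify a symmetric tensor field $f\in C^\infty(M;S^m)$ with the function $\langle f(x),\xi^m\rangle$ on $SM$. The inner derivative $df$ then corresponds to $Xf$. For any function $u$ on $SM$, let
$$
I^ku(z)=\int_0^{\tau(z)}t^ku(\varphi_tz)\dd t .
$$
Thus $I_m^k$ is the restriction of $I^k$ to rank $m$ fields. If $u|_{\partial SM}=0$, then
\begin{equation}\label{2.1}
I^0Xu=0,\qquad I^kXu=-kI^{k-1}u\quad(k\ge1).
\end{equation}
If $\bar z\in\Gamma$ defines the geodesic $\gamma_z$ traversed backwards, then
\begin{equation}\label{2.2}
I_m^kf(\bar z)=\sum_{j=0}^k(-1)^{m+j}\binom kj\tau(z)^{k-j}I_m^jf(z).
\end{equation}

For a compact set $Q\subset M^\circ$, let $\mathcal E'(Q;S^m)$ be the space of distributional fields supported in $Q$. The transforms extend to this space, and their values are supported in a fixed compact subset of $\Gamma$. Sobolev norms below are taken on such fixed compact sets. An operator is \emph{smoothing} if it maps every Sobolev space continuously to $C^\infty$.

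\subsection{Differential operators on the sphere bundle}
Let $\nv u$ and $\nh u$ be the vertical and horizontal gradients of $u\in C^\infty(SM)$. At $(x,\xi)$ both take values in $\xi^\perp$, and $X$ acts on such fields by covariant differentiation. The curvature operator $R=R(\cdot,\xi)\xi$ on $\xi^\perp$ is symmetric and has norm at most $a^2$. Let $\Delta=(\nv)^*\nv$ be the Laplacian of the fibers. Unmarked norms and scalar products are those of $L^2(SM)$.

We use the following standard identities for smooth real functions; see \cite[Sections 2 and 3]{PSU15}:
\begin{gather}
X\nv u=-\nh u+\nv Xu,\qquad X\nh u=R\nv u+\nh Xu,\label{2.3}\\
2(\nv b,\nh u)=(b,[\Delta,X]u)+(n-1)(b,Xu).\label{2.4}
\end{gather}
If $u|_{\partial SM}=0$, the Pestov identity reads
\begin{equation}\label{2.5}
\|\nh u\|^2+(n-1)\|Xu\|^2=2(\nv Xu,\nh u)+(R\nv u,\nv u).
\end{equation}

A function has \emph{degree} $l$ if $\Delta u=\lambda_lu$, where $\lambda_l=l(l+n-2)$. In that case $Xu$ is a sum of functions of degrees $l-1$ and $l+1$. A rank $m$ field has only the degrees $m,m-2,\dots$.

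\subsection{Jacobi fields}
Let $w=w(z)$ be a function on $\Gamma$, viewed as a solution of $Xw=0$. By \eqref{2.3},
\begin{equation}\label{2.6}
J_\zeta(t)=\nv w(\varphi_tz),\qquad\zeta=\mathrm dw(z),
\end{equation}
is a Jacobi field normal to $\gamma_z$, and $J_\zeta'=-\nh w$. This identifies $T_z^*\Gamma$ with the space of normal Jacobi fields along $\gamma_z$.

Let $\nu(\gamma_z)$ be the largest number of zeros in $(0,\tau(z))$ of a nonzero normal Jacobi field. Writing $\gamma_{x,\xi}$ for the maximal geodesic through $(x,\xi)\in SM$, define
\begin{equation}\label{2.7}
\nu=\max_{x\in M^\circ,\ 0\ne y\in T_xM}\ \min_{\xi\perp y}\ \nu(\gamma_{x,\xi}).
\end{equation}
We have $\nu\le\max_\gamma\nu(\gamma)$, with equality on surfaces. For simple manifolds $\nu=1$. By the Rauch theorem, conjugate points along a geodesic are separated by time at least $\pi/a$. Hence
\begin{equation}\label{2.8}
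1\le\nu\le1+a\ell/\pi .
\end{equation}

\section{Uniqueness, inversion and stability}

Put $c_m=(4+2\sqrt{m+1})^{m+1}$.

\begin{theorem}\label{T1}
Let $(M,g)$ be a non-trapping manifold of dimension $n\ge2$. Let $m\ge0$, $q$ and $r$ be integers such that
\begin{equation}\label{3.1}
q>64\,c_m\,a\ell,\qquad r\ge m+2q(1+\log q).
\end{equation}
If $f\in C^\infty(M;S^m)$ and $I_m^0f=\dots=I_m^rf=0$, then $f=0$.
\end{theorem}

The normal operators $N_m^k=(I_m^k)^*I_m^k$ satisfy $(N_m^kf,f)_{L^2(M)}=\|I_m^kf\|^2_{L^2(\mu)}$. So, under \eqref{3.1}, the single tensor field $N_m^0f+\dots+N_m^rf$ also determines $f$.

\begin{theorem}\label{T2}
Let $(M,g)$ be a non-trapping manifold, let $Q\subset M^\circ$ be compact, and let $r+1\ge(m+1)\nu$. There are linear operators $D^0,\dots,D^r$ and a smoothing operator $\mathcal K$ such that
\begin{equation}\label{3.2}
f=\sum_{k=0}^rD^k(I_m^kf)+\mathcal Kf\qquad\big(f\in\mathcal E'(Q;S^m)\big),
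\end{equation}
and $D^k:H^s\to H^{s-m-1/2}$ is bounded for every integer $s$.

The common kernel of $I_m^0,\dots,I_m^r$ in $\mathcal E'(Q;S^m)$ is finite-dimensional and consists of smooth fields. If it is trivial, then
\begin{equation}\label{3.3}
\|f\|_{H^{s-m-1/2}}\le C\sum_{k=0}^r\|I_m^kf\|_{H^s}\qquad\big(f\in\mathcal E'(Q;S^m)\big),
\end{equation}
with $C$ independent of $f$. In particular, \eqref{3.1} implies \eqref{3.3} for all $Q$ and $s$.
\end{theorem}

\begin{theorem}\label{T3}
Let $(M,g)$ be a non-trapping surface and let $r+1<(m+1)\nu$. There is a compact set $Q\subset M^\circ$ with the following property. For every integer $L\ge1$ there are smooth rank $m$ fields $f_\lambda$ supported in $Q$ such that, as $\lambda\to\infty$,
\begin{equation}\label{3.4}
\|f_\lambda\|_{H^p}\asymp\lambda^p\quad(p\in\R),\qquad
\sum_{k=0}^r\|I_m^kf_\lambda\|_{H^s}=O(\lambda^{s-L})\quad(s\ge0).
\end{equation}
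Thus no estimate of the form \eqref{3.3} holds, for any pair of Sobolev exponents, even with a lower order norm of $f$ added on the right.
\end{theorem}

For example, let Jacobi fields on a surface have at most two zeros, and let some field have two interior zeros. Then the threshold is two moments for functions, four for vector fields and six for rank two fields.

We say that the moments of orders $0,\dots,r$ are \emph{stable} if \eqref{3.3} holds for all $Q$ and $s$.

\begin{corollary}\label{C}
Let $r(m,\sigma)$ be the least $r$ for which the moments of orders $0,\dots,r$ are stable on all non-trapping manifolds, of all dimensions, with $a\ell\le\sigma$. There are absolute constants $c,\sigma_0>0$ and constants $C_m$ such that
$$
c(m+1)\sigma\le r(m,\sigma)+1\le C_m\,\sigma\log\sigma\qquad(\sigma\ge\sigma_0).
$$
\end{corollary}

According to the preprint \cite{TT}, $I_m^0$ is s-injective on smooth fields for every $m$ on a non-trapping surface. By \eqref{2.1} and induction on $m$, the kernel in Theorem \ref{T2} is then trivial. Combined with that result, Theorems \ref{T2} and \ref{T3} say that \emph{on a non-trapping surface the moments of orders $0,\dots,r$ are stable if and only if $r+1\ge(m+1)\nu$}. None of the numbered statements depends on \cite{TT}.

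We do not determine the least number of moments needed for uniqueness when $n\ge3$. In particular, we do not prove that the kernel in Theorem \ref{T2} is always trivial. Our lower bounds concern stability and come from surfaces.

The proofs are arranged as follows. If the moments of $f$ vanish, then $f=X^{m+1}u$ with $u|_{\partial SM}=0$. In Section 4 we use that $f$ is polynomial in $\xi$ to show that $\nv u$ cannot oscillate rapidly along the flow. In Section 5 we use the remaining moments to show that it must oscillate rapidly unless it is zero. In Section 6 we express arbitrary weighted integrals of $f$ through $(m+1)\nu$ moments, by Hermite interpolation at the zeros of Jacobi fields. Sections 7 and 8 complete the proofs.

\section{Primitives along the geodesic flow}

The following regularity statement goes back to Pestov and Uhlmann \cite{PU}. We recall its proof.

\begin{lemma}\label{L4}
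If $F\in C^\infty(SM)$ and $I^0F=0$, there is a unique $u\in C^\infty(SM)$ such that $Xu=F$ and $u|_{\partial SM}=0$.
\end{lemma}

\begin{proof}
Integration from the entry point gives the only possible $u$. It vanishes on $\partial SM$ and is smooth away from vectors tangent to $\partial M$. Near such a vector, extend $g$ and $F$ smoothly and solve $XU=F$ in a flow box. By strict convexity and the Morse lemma with parameters, there are coordinates $(w,s)$ in which $w$ is constant on orbits and $SM=\{s^2\le\rho(w)\}$, with $\rho$ smooth. Since $I^0F=0$, we have $U(w,\sqrt\rho)=U(w,-\sqrt\rho)$. Therefore
$$
u(w,s)=U(w,s)-\tfrac12\big(U(w,\sqrt{\rho(w)})+U(w,-\sqrt{\rho(w)})\big).
$$
This is smooth by Whitney's theorem on even functions.
\end{proof}

In this section and the next, $f\in C^\infty(M;S^m)$ is real, $r\ge m$, and $I_m^kf=0$ for $0\le k\le r$. By Lemma \ref{L4} and \eqref{2.1}, there are smooth functions $u_j$ with
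\begin{equation}\label{4.1}
u_0=f,\qquad Xu_j=u_{j-1},\quad u_j|_{\partial SM}=0\quad(1\le j\le r+1).
\end{equation}
Uniqueness in Lemma \ref{L4} gives $u_j(x,-\xi)=(-1)^{m-j}u_j(x,\xi)$. So all degrees occurring in $u_j$ have the parity of $m-j$.

\begin{proposition}\label{P4}
The fields $Z=\nv u_{m+1}$ and $H=\nh u_{m+1}$ satisfy
\begin{equation}\label{4.2}
\|XZ\|+\|H\|+a\|Z\|\le c_m\,a\|Z\|.
\end{equation}
\end{proposition}

\begin{proof}
For $0\le j\le m+1$, let $w_j$ be the sum of the components of $u_j$ of degree at least $m+2-j$. These functions are smooth and vanish on $\partial SM$. Moreover $w_0=0$, and $w_{m+1}=u_{m+1}$ because $u_{m+1}$ is odd. Put $Z_j=\nv w_j$ and $H_j=\nh w_j$.

Fix $1\le j\le m+1$ and let $l=m+1-j$. The degrees of $w_j$ are at least $l+1$, and those of $u_j-w_j$ are at most $l-1$. Hence $Xw_j$ and $Xu_j=u_{j-1}$ have the same components of degree at least $l+2$. Taking parity into account, we get
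\begin{equation}\label{4.3}
Xw_j=w_{j-1}+b_j,\qquad b_j\ \text{of degree }l .
\end{equation}
Only the component of $w_j$ of degree $l+1$ contributes to $b_j$. Therefore
$$
(b_j,[\Delta,X]w_j)=(\lambda_l-\lambda_{l+1})\|b_j\|^2=-(2l+n-1)\|b_j\|^2 .
$$
By \eqref{2.4}, $2(\nv b_j,H_j)=-2l\|b_j\|^2$. The Pestov identity \eqref{2.5} for $w_j$ thus becomes
$$
\|H_j\|^2-2(Z_{j-1},H_j)+(2l+n-1)\|b_j\|^2+(n-1)\|w_{j-1}\|^2=(RZ_j,Z_j).
$$
Writing $\rho_j=\|Z_{j-1}\|+a\|Z_j\|$, we obtain
\begin{equation}\label{4.4}
\|H_j-Z_{j-1}\|^2+(2l+n-1)\|b_j\|^2\le\rho_j^2 .
\end{equation}
In particular, $\|H_j\|\le2\rho_j$. By \eqref{2.3} and \eqref{4.3},
$$
XZ_j=(Z_{j-1}-H_j)+\nv b_j,\qquad\|\nv b_j\|^2=\lambda_l\|b_j\|^2\le m(2l+n-1)\|b_j\|^2 .
$$
So \eqref{4.4} and the Cauchy--Schwarz inequality give $\|XZ_j\|\le\sqrt{m+1}\,\rho_j$. With $\beta=2+\sqrt{m+1}$, we have shown that
\begin{equation}\label{4.5}
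\|XZ_j\|+\|H_j\|\le\beta\big(\|Z_{j-1}\|+a\|Z_j\|\big)\qquad(1\le j\le m+1).
\end{equation}

Next we estimate $Z_j$ through $Z_{j+1}$. Let $1\le j\le m$. The function $b_{j+1}$ has degree $m-j$, so it is orthogonal to $w_j$ and to $\Delta w_j$. Using \eqref{4.3}, integration by parts and \eqref{2.4}, we compute
\begin{align*}
\|Z_j\|^2&=(\Delta w_j,Xw_{j+1})=([\Delta,X]w_j,w_{j+1})-(\nv Xw_j,Z_{j+1})\\
&=2(H_j,Z_{j+1})-(n-1)(Xw_j,w_{j+1})-(XZ_j+H_j,Z_{j+1})\\
&=(H_j-XZ_j,Z_{j+1})+(n-1)\|w_j\|^2 .
\end{align*}
All degrees of $w_j$ are at least $2$, so $\|Z_j\|^2\ge2n\|w_j\|^2$. Hence
\begin{equation}\label{4.6}
\|Z_j\|^2\le2\big(\|XZ_j\|+\|H_j\|\big)\|Z_{j+1}\|\qquad(1\le j\le m).
\end{equation}

Define $\Lambda_1=\beta$ and $\Lambda_{j+1}=\beta(2\Lambda_j+1)$. We claim that
$$
\|XZ_j\|+\|H_j\|\le\Lambda_j\,a\|Z_j\|\qquad(1\le j\le m+1).
$$
For $j=1$ this is \eqref{4.5}, since $Z_0=0$. If it holds for some $j\le m$, then \eqref{4.6} gives $\|Z_j\|\le2\Lambda_ja\|Z_{j+1}\|$, and \eqref{4.5} gives the claim for $j+1$. Finally, $\Lambda_1+1\le2\beta$ and $\Lambda_{j+1}+1\le2\beta(\Lambda_j+1)$. Thus $\Lambda_{m+1}+1\le(2\beta)^{m+1}=c_m$.
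\end{proof}

\section{Functions with vanishing moments}

Jacobi fields may grow like $e^{a|t|}$, so we need a polynomial approximation of the Dirac function that decays exponentially. We use a product construction in the manner of Ingham \cite{In}.

\begin{lemma}\label{L5}
Let $q\ge\max(1,3a\ell)$ be an integer. There is a polynomial $P$ of degree at most $2(q-1)(1+\log q)$, nonnegative on $[-\ell,\ell]$, such that
$$
\int_{-\ell}^\ell P(t)\dd t=1,\qquad\int_{-\ell}^\ell|t|e^{a|t|}P(t)\dd t\le\frac{64\ell}q .
$$
\end{lemma}

\begin{proof}
Write $t=\ell\sin\theta$ with $|\theta|\le\pi/2$, and put $x=q|t|/\ell\le q$. Let
$$
F_k=\frac{\sin k\theta}{k\sin\theta}=\frac1k\sum_{i=0}^{k-1}\cos\big((k-1-2i)\theta\big),\qquad
P_0=\prod_{j=1}^qF_{k_j}^2,\quad k_j=\lceil q/j\rceil .
$$
The function $F_k^2$ is a polynomial in $t$ of degree $2k-2$. Since $k_j-1\le(q-1)/j$, the degree of $P_0$ obeys the stated bound.

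We have $|F_{k_j}|\le\min(1,j/x)$. If $i=\lfloor x\rfloor\ge1$, then $P_0\le(i!/i^i)^2\le4^{1-i}$. Therefore $P_0\le16\cdot4^{-x}$ for all $0\le x\le q$. As $a|t|\le x/3$ and $\log4>4/3$,
$$
\int_{-\ell}^\ell|t|e^{a|t|}P_0\dd t\le\frac{32\ell^2}{q^2}\int_0^\infty xe^{-x}\dd x=\frac{32\ell^2}{q^2}.
$$
On the other hand, $F_k\ge1-k^2\theta^2/6$ and $k_j|\theta|\le\pi x/j$. For $x\le2/5$ this gives
$$
P_0\ge1-2\sum_{j\ge1}\frac{\pi^2x^2}{6j^2}\ge1-6x^2 .
$$
Hence $\int_{-\ell}^\ell P_0\dd t\ge\ell/(2q)$. Dividing $P_0$ by its integral, we obtain $P$.
\end{proof}

\begin{proposition}\label{P5}
Let $q\ge\max(1,3a\ell)$ be an integer and let $r\ge m+2q(1+\log q)$. Then the fields $Z=\nv u_{m+1}$ and $H=\nh u_{m+1}$ satisfy
\begin{equation}\label{5.1}
\|Z\|\le\frac{64\ell}q\big(\|XZ\|+\|H\|+a\|Z\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $z\in\Gamma$, put $\tau=\tau(z)$, and trivialize the normal bundle of $\gamma_z$ by parallel transport. Let $Y_j(t)=(\nv u_j,\nh u_j)(\varphi_tz)$. By \eqref{2.3} and \eqref{4.1},
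$$
Y_j'=\mathcal AY_j+Y_{j-1},\qquad\mathcal A(v,h)=(-h,Rv).
$$
Let $U(s,t)$ be the propagator of $Y'=\mathcal AY$ from time $t$ to time $s$. Then
$$
\partial_t\big(U(s,t)Y_j(t)\big)=U(s,t)Y_{j-1}(t).
$$
For $j\ge2$, both $u_j$ and $Xu_j$ vanish on $\partial SM$. Since $X$ is transversal to $\partial SM$ at the ends of our orbit, $Y_j(0)=Y_j(\tau)=0$ for $2\le j\le r+1$. The polynomial $P$ of Lemma \ref{L5} has degree less than $r-m$. Integrating by parts $r-m$ times, we get
\begin{equation}\label{5.2}
\int_0^\tau P(s-t)\,U(s,t)Y_{m+1}(t)\dd t=0\qquad(0\le s\le\tau).
\end{equation}

Let $W(s,t)$ be the first component of $U(s,t)Y_{m+1}(t)$, so that $W(t,t)=Z(t)$. For a solution $(v,h)$ of $Y'=\mathcal AY$, the function $E=a|v|+|h|$ satisfies $|E'|\le aE$ almost everywhere, and $|v'|\le E$. Consequently
\begin{equation}\label{5.3}
|W(s,t)-Z(t)|\le|s-t|\,e^{a|s-t|}\big(a|Z(t)|+|H(t)|\big).
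\end{equation}

The field $Z$ vanishes on $\partial SM$, so the extension of $Z(t)$ by zero is Lipschitz on $\R$. For $0\le s\le\tau$, formula \eqref{5.2} and the normalization of $P$ give
$$
Z(s)=\int_{s-\ell}^{s+\ell}P(s-t)\big(Z(s)-Z(t)\big)\dd t+\int_0^\tau P(s-t)\big(Z(t)-W(s,t)\big)\dd t .
$$
In the first term we use $\|Z-Z(\cdot-t)\|_{L^2(\R)}\le|t|\,\|Z'\|_{L^2(\R)}$. In the second we use \eqref{5.3} and Young's inequality. By Lemma \ref{L5},
$$
\|Z\|_{L^2(0,\tau)}\le\frac{64\ell}q\Big(\|Z'\|_{L^2(0,\tau)}+\|H\|_{L^2(0,\tau)}+a\|Z\|_{L^2(0,\tau)}\Big).
$$
Taking the $L^2(\mu)$ norm in $z$ proves \eqref{5.1}.
\end{proof}

\section{Reduction of weighted integrals to moments}

Fix finitely many smooth vector fields $E_i$ that span every tangent space of $M$. Let $\partial_{E_i}$ denote differentiation in the fiber $T_xM$ in the direction $E_i(x)$. For a function $u$ on $SM$, let $\tilde u$ be its positively homogeneous extension of degree $m$. We define differential operators on $SM$ by
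$$
L_iu=\big(\partial_{E_i}^{m+1}\tilde u\big)\big|_{SM},\qquad
A_\alpha u=\frac1{m!}\big(\partial_{E_{i_1}}\cdots\partial_{E_{i_m}}\tilde u\big)\big|_{SM},\quad\alpha=(i_1,\dots,i_m).
$$
Their orders are $m+1$ and $m$. For a rank $m$ field $f$,
\begin{equation}\label{6.1}
L_if=0,\qquad A_\alpha f=f_\alpha:=f(E_{i_1},\dots,E_{i_m}).
\end{equation}
The leading part of $L_i$ is the $(m+1)$st power of the vector field $\langle E_i,\nv\rangle$. So, in the coordinates $(z,t)$,
$$
L_i=\sum_{j=0}^{m+1}L_{ij}(t)\,\partial_t^j ,
$$
where $L_{ij}(t)$ is a differential operator in $z$ of order $m+1-j$. By \eqref{2.6}, the principal symbol of $L_{i0}(t)$ is a nonzero constant multiple of $h_i^{m+1}$, where
$$
h_i(t,z,\zeta)=\langle J_\zeta(t),E_i(\gamma_z(t))\rangle .
$$

\begin{lemma}\label{L6}
Let $z_0\in\Gamma$ satisfy $(m+1)\nu(\gamma_{z_0})\le r+1$, and let $T\subset(0,\tau(z_0))$ be a compact interval. Then $z_0$ has a neighborhood $B$ with the following property. Every smooth function $\phi$ on $\R\times(T^*B\setminus0)$, homogeneous of degree $e$ in $\zeta$, can be written for $t\in T$ as
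\begin{equation}\label{6.2}
\phi(t,z,\zeta)=\sum_{k=0}^rp_k(z,\zeta)\,t^k+\sum_i\psi_i(t,z,\zeta)\,h_i(t,z,\zeta)^{m+1}.
\end{equation}
Here $p_k$ and $\psi_i$ are smooth and homogeneous in $\zeta$, of degrees $e$ and $e-m-1$ respectively.
\end{lemma}

\begin{proof}
It suffices to work with unit covectors. Fix one, $\zeta_0$, at $z_0$. Let $t_1,\dots,t_\kappa$ be the zeros of $J_{\zeta_0}$ in $(0,\tau(z_0))$. Since $J_{\zeta_0}'(t_j)\ne0$, there is an index $i(j)$ such that $h_{i(j)}(\cdot,z_0,\zeta_0)$ has a simple zero at $t_j$. This zero continues to a smooth function $t_j(z,\zeta)$ near $(z_0,\zeta_0)$.

Let $p$ be the Hermite polynomial in $t$ whose derivatives of orders $0,\dots,m$ agree with those of $\phi$ at each $t_j(z,\zeta)$. If $\kappa=0$, take $p=0$. The degree of $p$ is at most $(m+1)\kappa-1\le r$. Its coefficients are smooth because the nodes are distinct.

By Taylor's formula, $(\phi-p)/h_{i(j)}^{m+1}$ is smooth near $(t_j,z_0,\zeta_0)$. At any other point $(t,z_0,\zeta_0)$ with $t\in T$, some $h_i$ is nonzero and we can divide by it. A finite partition of unity in $t$ gives \eqref{6.2} for $(z,\zeta)$ near $(z_0,\zeta_0)$. A finite partition of unity on the sphere of covectors then gives it over a neighborhood $B$ of $z_0$. None of these neighborhoods depends on $\phi$.
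\end{proof}

\begin{proposition}\label{P6}
Let $Q\subset M^\circ$ be compact and let $(m+1)\nu(\gamma_{z_0})\le r+1$. Then $z_0$ has a neighborhood $B$ with the following property. For every differential operator $A$ of order $m$ on $SM^\circ$, there are properly supported pseudodifferential operators $P_0,\dots,P_r$ of order $m$ on $B$ such that
$$
f\mapsto I^0(Af)-\sum_{k=0}^rP_kI_m^kf
$$
is a smoothing operator from $\mathcal E'(Q;S^m)$ to $C^\infty(B)$.
\end{proposition}

\begin{proof}
Choose $T$ and $B$ as in Lemma \ref{L6} so that, for $z\in B$, all times with $\gamma_z(t)\in Q$ lie in a fixed compact subset $T_0$ of the interior of $T$. Let $\chi\in C_0^\infty(\R)$ be supported in the interior of $T$ and equal to $1$ near $T_0$.

Let $\Phi(t)$ be a smooth family of classical pseudodifferential operators of order $e$ on $B$, properly supported uniformly in $t$. Put
$$
\mathcal M_\Phi f=\int\Phi(t)f(\cdot,t)\dd t .
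$$
Apply Lemma \ref{L6} to the principal symbol of $\Phi$. We obtain operators $P_k'$ of order $e$ and families $\Psi_i(t)$ of order $e-m-1$ such that $\Phi-\sum t^kP_k'-\sum\Psi_iL_{i0}$ has order $e-1$ for $t\in T$. The products $\Psi_iL_{ij}$ with $j\ge1$ have order at most $e-1$, and so do their $t$-derivatives. Hence the family
$$
\Phi'=\chi\Big(\Phi-\sum_kt^kP_k'-\sum_{i,j}(-\partial_t)^j(\Psi_iL_{ij})\Big)
$$
has order $e-1$. By \eqref{6.1}, $\int\Psi_iL_if\dd t=0$. Integrating this equality by parts in $t$, we get
\begin{equation}\label{6.3}
\mathcal M_\Phi f=\sum_{k=0}^rP_k'I_m^kf+\mathcal M_{\Phi'}f .
\end{equation}

Integration by parts also gives $I^0(Af)=\mathcal M_\Phi f$ for a family $\Phi$ of differential operators of order $m$. Starting with this family, iterate \eqref{6.3}, and let $P_k$ be an asymptotic sum of the successive operators $P_k'$. For every $L$, the difference $I^0(Af)-\sum P_kI_m^kf$ then equals $\mathcal M_{\Phi_L}f$ for some family $\Phi_L$ of order $-L$. It is therefore smoothing.
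\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $f$ is real. Condition \eqref{3.1} implies the hypotheses of Proposition \ref{P5}. Combining \eqref{5.1} with \eqref{4.2}, we obtain
$$
\|\nv u_{m+1}\|\le\frac{64\,c_m\,a\ell}q\,\|\nv u_{m+1}\| .
$$
The coefficient is less than one, so $u_{m+1}$ is constant on each fiber. Being odd in $\xi$, it vanishes. Thus $f=X^{m+1}u_{m+1}=0$.
\end{proof}

For Theorem \ref{T2} we recall a fact about scalar transforms \cite{FSU,SU}. Let $\phi\in C_0^\infty(SM^\circ)$ be real and supported in a sufficiently small neighborhood of a point. For functions $h$ on $M$, put $I_\phi h=I^0(\phi h)$. The adjoint with respect to $\mu$ is
$$
I_\phi^*w(x)=\int_{S_xM}\phi(x,\xi)\,w(z(x,\xi))\dd\xi .
$$
The composition $I_\phi^*I_\phi$ involves only short geodesic segments. It is a classical pseudodifferential operator of order $-1$. Its principal symbol at $(x,y)$ is a positive multiple of the integral of $\phi(x,\xi)^2$ over the unit vectors $\xi\perp y$.

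It follows that $I_\phi:H^{-1/2}\to L^2$ and $I_\phi^*:L^2\to H^{1/2}$ are bounded. Differentiation under the integral sign only produces other weights with the same support. Hence $I_\phi:H^{s-1/2}\to H^s$ and $I_\phi^*:H^s\to H^{s+1/2}$ are bounded for integers $s\ge0$, and by duality for all integers $s$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $x\in Q$ and $0\ne y\in T_xM$. By \eqref{2.7}, there is a unit vector $\xi\perp y$ whose geodesic satisfies the hypothesis of Proposition \ref{P6}. Choose a weight $\phi$ as above, with $\phi(x,\xi)\ne0$ and supported over the neighborhood $B$ given by that proposition. Then $I_\phi^*I_\phi$ is elliptic at $(x,y)$. By compactness, there are finitely many such weights $\phi_j$ for which $\sum_jI_{\phi_j}^*I_{\phi_j}$ is elliptic over a neighborhood of $Q$. Let $G$ be a parametrix near $Q$, of order $1$ and with compactly supported kernel.

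By \eqref{6.1}, $I_{\phi_j}f_\alpha=I^0(\phi_jA_\alpha f)$. Apply Proposition \ref{P6} with $A=\phi_jA_\alpha$, and call the resulting operators $P_{j\alpha k}$. We obtain
\begin{equation}\label{7.1}
f_\alpha=G\sum_jI_{\phi_j}^*\sum_{k=0}^rP_{j\alpha k}\,I_m^kf+\mathcal K_\alpha f ,
\end{equation}
where $\mathcal K_\alpha$ is smoothing. The field $f$ is a linear combination of the functions $f_\alpha$ with fixed smooth tensor coefficients, so \eqref{7.1} gives \eqref{3.2}. The operators $P_{j\alpha k}$ lose $m$ derivatives, $I_{\phi_j}^*$ gains one half, and $G$ loses one. This proves the bounds for $D^k$.

A field in the common kernel satisfies $f=\mathcal Kf$. So the kernel consists of smooth fields, and it is finite-dimensional because $\mathcal K$ is compact.

Suppose that \eqref{3.3} fails. Then there are fields supported in $Q$, of norm one in $H^{s-m-1/2}$, whose moments tend to zero in $H^s$. By \eqref{3.2} and the compactness of $\mathcal K$, a subsequence converges in $H^{s-m-1/2}$. Its limit is a nonzero element of the kernel.

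Finally, \eqref{3.1} and \eqref{2.8} imply $r+1\ge(m+1)(1+a\ell)\ge(m+1)\nu$. In this case the kernel is trivial by Theorem \ref{T1}.
\end{proof}

The exponent on the left of \eqref{3.3} cannot be raised. Indeed, let $f=d^mh$ for a scalar function $h$ supported in a small ball. By \eqref{2.1} and the bounds for $I_\phi$, the right-hand side is at most $C\|h\|_{H^{s-1/2}}$. It remains to let $h$ oscillate rapidly.

\section{Proof of Theorem \ref{T3} and Corollary \ref{C}}

We use the following description of scalar transforms on a surface \cite{MSU}. For any $\phi\in C_0^\infty(SM^\circ)$, the transform $I_\phi$ is a Fourier integral operator of order $-1/2$. Its canonical relation consists of the points $(z,\zeta;x,y)$ such that
$$
x=\gamma_z(t),\qquad J_\zeta(t)=0,\qquad y=-J_\zeta'(t)
$$
for some $t$. This relation is locally the graph of a canonical transformation, and $I_\phi$ is elliptic where $\phi(\varphi_tz)\ne0$. Each $(x,y)$ corresponds to exactly two points $(z,\zeta)$, one for each orientation of the geodesic normal to $y$. For the calculus of such operators, see \cite[Chapter 25]{Ho}.

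\begin{proof}[Proof of Theorem \ref{T3}]
Choose $(z_0,\zeta_0)$ such that $J_{\zeta_0}$ has $\nu$ interior zeros $t_1,\dots,t_\nu$, and let $(x_j,y_j)$ be the corresponding covectors. They lie on distinct rays. Otherwise $\gamma_{z_0}$ would return to a point with the same or the opposite velocity. The first is excluded by non-trapping, and the second would force zero velocity halfway. For the same reason $\bar z_0\ne z_0$.

Choose a coordinate disc $B$ centered at $z_0=0$ and disjoint from its image under $z\mapsto\bar z$. Let $\chi\in C_0^\infty(B)$ equal $1$ near $z_0$. Let $G_j$ be a Fourier integral operator of order $1/2$ associated with the inverse canonical relation and elliptic at $(x_j,y_j;z_0,\zeta_0)$. We take its kernel and its microsupport to be localized closely at that point. Let $e_{j0},\dots,e_{jm}$ be a frame of $S^m$ near $x_j$. Given $(m+1)\nu$ functions $v_{j\alpha}$ on $\R^2$, set
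$$
f=\sum_{j=1}^\nu\sum_{\alpha=0}^m(G_jv_{j\alpha})\,e_{j\alpha}.
$$
This field is supported in a fixed compact set $Q\subset M^\circ$.

The map $h\mapsto I_m^k(he_{j\alpha})$ is a weighted scalar transform. By the composition theorem,
\begin{equation}\label{8.1}
\chi I_m^kf=\sum_{j,\alpha}A^k_{j\alpha}v_{j\alpha}\qquad(0\le k\le r),
\end{equation}
where the $A^k_{j\alpha}$ are pseudodifferential operators of order zero with compactly supported kernels. The part $\chi(\bar z)I_m^kf(z)$ of the data is expressed through \eqref{8.1} by \eqref{2.2}. The rest of the data is given by smoothing operators applied to the $v_{j\alpha}$.

The system \eqref{8.1} has more unknowns than equations. We construct approximate null vectors by counting dimensions. Let $\mathcal P_K$ be the space of complex polynomials on $\R^2$ of degree at most $K$, with any fixed norm. For $p\in\mathcal P_K$, put
$$
T_\lambda p(z)=\lambda^{1/2}e^{\mathrm i\lambda\langle\zeta_0,z\rangle-\lambda|z|^2/2}\,p(\lambda^{1/2}z).
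$$
If $A=b(z,D_z)$ is one of the operators in \eqref{8.1}, there are linear maps $A_\lambda:\mathcal P_K\to\mathcal P_{K+2L}$ such that
\begin{equation}\label{8.2}
\|AT_\lambda p-T_\lambda A_\lambda p\|_{H^s}\le C_{K,L,s}\,\lambda^{s-L}\|p\|\qquad(s\ge0).
\end{equation}
To see this, remove the oscillating factor and put $w=\lambda^{1/2}z$. The symbol becomes $b(\lambda^{-1/2}w,\lambda\zeta_0+\lambda^{1/2}\omega)$. Its Taylor polynomial in $(w,\omega)$ of degree $2L-1$ defines $A_\lambda$. For $|\omega|\le\lambda^{1/2}|\zeta_0|/2$, the derivatives of the symbol of order at least $2L$ are $O(\lambda^{-L})$. Larger $\omega$ contribute $O(\lambda^{-\infty})$ by Gaussian decay. So the error is $O(\lambda^{-L})$ in the Schwartz topology in $w$, which gives \eqref{8.2}.

Since $(m+1)\nu>r+1$, we can fix $K$ so large that
$$
(m+1)\nu\binom{K+2}2>(r+1)\binom{K+2L+2}2 .
$$
The matrix of the maps $(A^k_{j\alpha})_\lambda$ sends $\mathcal P_K^{(m+1)\nu}$ to $\mathcal P_{K+2L}^{\,r+1}$. For every $\lambda$ it therefore annihilates some unit vector $(p_{j\alpha})$. Take $v_{j\alpha}=\lambda^{-1/2}T_\lambda p_{j\alpha}$, and let $f_\lambda$ be the corresponding field. Then \eqref{8.1} and \eqref{8.2} give the second assertion of \eqref{3.4}.

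The functions $v_{j\alpha}$ concentrate at $(z_0,\lambda\zeta_0)$, where the operators $G_j$ are elliptic of order $1/2$. The fields obtained for different $j$ concentrate on different rays, and for each $j$ the tensors $e_{j\alpha}$ are linearly independent. This gives the first assertion of \eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The upper bound follows from Theorem \ref{T2} with $q=\lfloor64c_m\sigma\rfloor+1$. For the lower bound, by Theorem \ref{T3}, it suffices to find for each large $b$ a non-trapping surface with $a\ell\le Cb$ and $\nu\ge cb$. Here $C$ and $c$ are absolute positive constants.

Choose $\chi,\psi\in C_0^\infty((-1,1))$ with values in $[0,1]$, such that $\chi=1$ on $[-1/2,1/2]$, $\psi$ is even and $\psi''(0)<0$. On the disc of radius $2b$ in $\R^2$, consider the metric
$$
g=(1+V)(\mathrm dx_1^2+\mathrm dx_2^2),\qquad V=\varepsilon\,\chi(x_1/b)\,\psi(x_2).
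$$
Up to parametrization, its geodesics solve $\ddot x=\frac12\nabla V$ with $|\dot x|^2=1+V$. Since $|\ddot x_1|\le C\varepsilon/b$, we can fix $\varepsilon>0$, independently of $b$, so that $\dot x_1$ changes by less than $1/4$ in time $10b$.

Consider a trajectory starting in the rectangle $[-b,b]\times[-1,1]$. If initially $|\dot x_1|\ge1/2$, it leaves the rectangle within time $8b$. Otherwise $|\dot x_1|<3/4$, and hence $|\dot x_2|>1/2$, during time $10b$, so it leaves within time $4$. After leaving, it is a straight line and does not return. The disc is therefore non-trapping, with $\ell\le Cb$, and we may take $a\le C$.

The line $x_2=0$ is a geodesic. On its part $|x_1|\le b/2$, the Gaussian curvature is a positive constant independent of $b$. Hence $\nu\ge cb$.
\end{proof}

\begin{thebibliography}{KMSS19}

\bibitem[AM19]{AM} A. Abhishek and R. K. Mishra, \emph{Support theorems and an injectivity result for integral moments of a symmetric $m$-tensor field}, J. Fourier Anal. Appl. 25 (2019).

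\bibitem[FSU08]{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008).

\bibitem[GK80]{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved $n$-manifolds}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem[HMS18]{HMS} S. Holman, F. Monard and P. Stefanov, \emph{The attenuated geodesic X-ray transform}, Inverse Problems 34 (2018).

\bibitem[H\"or85]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem[Ing34]{In} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934).

\bibitem[JKKS24]{JKKS} S. R. Jathar, M. Kar, V. P. Krishnan and V. A. Sharafutdinov, \emph{Normal operators for momentum ray transforms, I: The inversion formula}, arXiv preprint, January 2024.

\bibitem[KMSS19]{KMSS} V. P. Krishnan, R. Manna, S. K. Sahoo and V. A. Sharafutdinov, \emph{Momentum ray transforms}, Inverse Probl. Imaging 13 (2019).

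\bibitem[Lam26]{Lam} K. Lam, \emph{Simple manifolds need not admit strictly convex foliations}, arXiv:2611.39358.

\bibitem[LG26]{LG} \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.

\bibitem[MSU15]{MSU} F. Monard, P. Stefanov and G. Uhlmann, \emph{The geodesic ray transform on Riemannian surfaces with conjugate points}, Comm. Math. Phys. 337 (2015).

\bibitem[PS88]{PS} L. N. Pestov and V. A. Sharafutdinov, \emph{Integral geometry of tensor fields on a manifold of negative curvature}, Siberian Math. J. 29 (1988).

\bibitem[PSU13]{PSU13} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Tensor tomography on surfaces}, Invent. Math. 193 (2013).

\bibitem[PSU15]{PSU15} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Invariant distributions, Beurling transforms and tensor tomography in higher dimensions}, Math. Ann. 363 (2015).

\bibitem[PU05]{PU} L. Pestov and G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005).

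\bibitem[Sha94]{Sh} V. A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem[SU08]{SU} P. Stefanov and G. Uhlmann, \emph{Integral geometry of tensor fields on a class of non-simple Riemannian manifolds}, Amer. J. Math. 130 (2008).

\bibitem[SUV18]{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Inverting the local geodesic X-ray transform on tensors}, J. Anal. Math. 136 (2018).

\bibitem[TT26]{TT} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem[UV16]{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016).

\end{thebibliography}

\end{document}
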